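\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fcirc}{f_{\mathrm{circ}}}
\newcommand{\fcyc}{f_{\mathrm{cyc}}}

\begin{document}
\title{Avoiding abelian powers from lists\\ and counting the words that avoid them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that abelian squares can be avoided even if each letter of the word must be chosen from an arbitrary prescribed list of $30$ letters. More generally, abelian $N$-powers can be avoided from lists of size $k$ whenever $(k-1)(N-1) \geq 29$, and thus for all but finitely many pairs $k, N \geq 2$.

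For the same pairs, we show that the number of abelian $N$-free words of length $n$ over $k$ letters is $(C + O(1/n))\alpha^n$ for some constants $C$ and $\alpha$, and that $(1 + O(1/n))\alpha^n$ of these words avoid abelian $N$-powers circularly. The words that avoid abelian $N$-powers cyclically have the same growth rate $\alpha$, and their number is asymptotic to $\alpha^n$ if $k \geq 4$.

\medskip
\noindent{\footnotesize\emph{Keywords}: abelian power avoidance, cyclic avoidance, circular word, list coloring, growth rate, Hausdorff--Young inequality}
\end{abstract}

\section{Introduction}
The classical way to avoid a repetition, going back to Thue, is to iterate a well-chosen morphism. For ordinary powers, more flexible methods are now available. The Lovász local lemma, entropy compression, and direct counting produce square-free words even when the letter at each position must come from a prescribed list. Lists of size four suffice \cite{GPZ,GKM,Ros20}, and Rosenfeld has recently reached the optimal size three \cite{Ros26}. Such methods also tell how many words there are. Bui and Rosenfeld \cite{BR} gave a condition under which the number of power-free words of length $n$ is within a constant factor of $\alpha^n$, where $\alpha$ is the growth rate. They also proved that circular and ordinary square-free words have the same growth rate over at least five letters.

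Much less is known about abelian powers. An \emph{abelian $N$-power} is a concatenation of $N$ nonempty words that are anagrams of each other. Erd\H{o}s asked whether abelian squares can be avoided. By the theorems of Dekking \cite{Dek} and Keränen \cite{Ker92}, abelian $N$-powers are avoidable over $k$ letters exactly when $(k-1)(N-1) \geq 3$. The number of words avoiding them then grows exponentially \cite{Car,Cur,ACR,Ker09}; see also the survey \cite{FP}. These results rest on morphisms and substitutions. They say nothing about lists, and the lower bounds they give for growth rates are far from the upper bounds of Samsonov and Shur \cite{SS}.

The reason for the difference is that a random word of length $n$ is an abelian square with a probability that decays only polynomially in $n$. Richmond and Shallit \cite{RS} computed this probability in order to apply the local lemma and found it too large. Wilson and Wood \cite{WW} remarked that a proof by the local lemma would likely extend to graphs of bounded degree, and they showed that on such graphs no bounded number of colors suffices.

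Abelian powers have also been studied on cycles. A word $w$ avoids abelian $N$-powers \emph{circularly} if none of its conjugates contains one. Peltomäki and Whiteland \cite{PW} studied a stronger property: $w$ avoids abelian $N$-powers \emph{cyclically} if $w^\omega$ contains none whose period is less than $\abs{w}$. They constructed such words of every length, for instance for $N = 2$ over five letters and for $N = 8$ over two letters. They proposed bounding the number of such words from below as a considerably harder problem, giving binary words and $N = 4$ as an example.

In this paper, we develop a counting method that does work for abelian powers. It gives a list version of the theorems of Dekking and Keränen and solves the counting problem for all but finitely many pairs $(k, N)$. In the following three theorems, $k$ and $N$ are positive integers such that
\begin{equation}\label{eq:range}
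  (k-1)(N-1) \geq 29.
\end{equation}

\begin{theorem}\label{thm:lists}
Let $L_0, L_1, \ldots$ be sets of $k$ letters each. For every $n$, there are at least $(k/1.06)^n$ abelian $N$-free words $a_0 \dotsm a_{n-1}$ with $a_i \in L_i$ for all $i$. In particular, there is an infinite abelian $N$-free word with this property.
\end{theorem}

Thus lists of size $30$ suffice for abelian squares, lists of size $16$ for abelian cubes, and lists of size $2$ for abelian $30$-powers. In the language of \cite{WW}, paths have anagram-free colorings from lists of size $30$, and it follows that cycles have them from lists of size $31$. To our knowledge, no constant list size was previously known to suffice.

Let $f(n)$ be the number of abelian $N$-free words of length $n$ over a $k$-letter alphabet. Let $\fcirc(n)$ and $\fcyc(n)$ count those that avoid abelian $N$-powers circularly and cyclically, respectively.

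\begin{theorem}\label{thm:count}
There are constants $\alpha \geq k/1.06$ and $C$ such that $\alpha^n \leq f(n) \leq 1.06\,\alpha^n$ for all $n$, and
\begin{equation*}
  f(n) = (C + O(1/n))\,\alpha^n, \qquad \fcirc(n) = (1 + O(1/n))\,\alpha^n.
\end{equation*}
\end{theorem}

In particular, the growth rate $\alpha$ can be computed to any precision.

\begin{theorem}\label{thm:cyclic}
If $k \geq 4$, then $\fcyc(n) = (1 + o(1))\,\alpha^n$. If $k \leq 3$, then $\fcyc(n) \geq \frac12 \alpha^{n - \lceil n^{3/4} \rceil}$ for all large $n$. In both cases, $\fcyc(n)^{1/n} \to \alpha$.
\end{theorem}

The first formula of Theorem~\ref{thm:cyclic} is false for $k = 2$; see Section~\ref{sec:discussion}. We stress that \eqref{eq:range} excludes the smallest pairs. We do not settle the questions of \cite{PW} on the least cyclically avoidable exponent over at most four letters, nor the counting problem for binary words and $N = 4$.

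The proofs rest on two statements established by a simultaneous induction. The first says that the concatenation of two random abelian $N$-free words is usually abelian $N$-free. It is the analogue of the bounded supermultiplicativity of \cite{BR}, and its proof is in the spirit of the counting argument of \cite{Ros20}. The second says that the Parikh vector of a random abelian $N$-free word is unlikely to take any given value. To prove it, we cut the word into a bounded number of pieces. By the first statement, we may treat the pieces as independent at the price of a constant factor. Beckner's sharp Hausdorff--Young inequality shows that summing their Parikh vectors gains a larger constant factor. A constant gain at every scale gives the polynomial decay that the first statement needs. No computer search is involved.

Section~\ref{sec:preliminaries} collects notation and the results we quote. Section~\ref{sec:concentration} proves the concentration inequality, and Section~\ref{sec:lists} contains the induction and the proof of Theorem~\ref{thm:lists}. Theorems \ref{thm:count} and \ref{thm:cyclic} are proved in Sections \ref{sec:count} and \ref{sec:cyclic}. We end with open problems in Section~\ref{sec:discussion}.

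\section{Preliminaries}\label{sec:preliminaries}
Let $w$ be a word over a finite alphabet $A$. We write $\abs{w}$ for its length, $\abs{w}_a$ for the number of occurrences of the letter $a$ in it, and $\psi(w) = (\abs{w}_a)_{a \in A} \in \Z^A$ for its \emph{Parikh vector}. Words with the same Parikh vector are \emph{abelian equivalent}. If $u_0, \ldots, u_{N-1}$ are abelian equivalent words of length $\ell \geq 1$, then $u_0 \dotsm u_{N-1}$ is an abelian $N$-power with \emph{period} $\ell$ and \emph{blocks} $u_i$. The words $xy$ and $yx$ are \emph{conjugate}, and $w^\omega = www\dotsm$.

We fix $k$ and $N$ satisfying \eqref{eq:range}. A word is \emph{abelian $N$-free}, or simply \emph{free}, if none of its factors is an abelian $N$-power. Clearly $\fcyc(n) \leq \fcirc(n) \leq f(n)$. Implied constants depend only on $k$ and $N$.

We need three known facts about words.

\begin{lemma}[{\cite[Lemma~2.7]{PW}}]\label{lem:half}
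If $w$ does not avoid abelian $N$-powers cyclically, then $w^\omega$ contains an abelian $N$-power of period at most $\abs{w}/2$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~4.1]{PW}}]\label{lem:new_letter}
If $w$ is free and the letter $\#$ does not occur in $w$, then $w\#$ avoids abelian $N$-powers cyclically.
\end{lemma}

\begin{lemma}\label{lem:s}
The fixed point $\mathbf{s} = 0001\dotsm$ of the morphism $0 \mapsto 0001$, $1 \mapsto 101$ contains no abelian $4$-power. Its factors $z$ satisfy $\abs{z}_0/\abs{z} \to (\sqrt5 - 1)/2$ uniformly as $\abs{z} \to \infty$.
\end{lemma}

For the first claim of Lemma~\ref{lem:s}, see \cite[Example~2]{Cur} or \cite[Lemma~3.2]{PW}. The second holds because fixed points of primitive morphisms have uniform letter frequencies, given by the Perron eigenvector \cite{Que}.

Let $\T = \R/\Z$. The Fourier transforms of $h\colon \Z^d \to \mathbb{C}$ and $G\colon \R^d \to \mathbb{C}$ are $\hat h(\theta) = \sum_v h(v) e^{-2\pi i v \cdot \theta}$ and $\hat G(t) = \int G(\xi) e^{-2\pi i \xi \cdot t}\,d\xi$. For $r \geq 2$, set
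\begin{equation*}
  \gamma_r = r^{-1/2} \Bigl(\frac{r}{r-1}\Bigr)^{(r-1)/2}.
\end{equation*}
We shall use the values $\gamma_6 = 0.64398\ldots$ and $\gamma_{24} = 0.33300\ldots$.

\begin{theorem}[Hausdorff--Young; Beckner \cite{Bec}]\label{thm:HY}
Let $r \geq 2$ and $p = r/(r-1)$. If $h$ has finite support and $G \in L^1(\R^d) \cap L^p(\R^d)$, then
\begin{equation*}
  \int_{\T^d} \abs{\hat h}^r \leq \Bigl(\sum_v \abs{h(v)}^p\Bigr)^{r-1}
  \quad\text{and}\quad
  \int_{\R^d} \abs{\hat G}^r \leq \gamma_r^d \Bigl(\int_{\R^d} \abs{G}^p\Bigr)^{r-1}.
\end{equation*}
\end{theorem}

\section{Concentration of Sums of Parikh Vectors}\label{sec:concentration}
All random vectors in this section take finitely many values in $\Z^A$. Set $Q(X) = \max_v \Pr(X = v)$. By a \emph{random letter} we mean the Parikh vector of a uniformly chosen element of some $k$-element subset of $A$. Different random letters may use different subsets. Our aim is the following inequality.

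\begin{proposition}\label{prp:spread}
Let $r \geq 2$ be an even integer and $M = rk/2$. Let $X_1, \ldots, X_r, Y_1, \ldots, Y_M$ be independent random vectors such that $Q(X_j) \leq q$ for all $j$ and each $Y_i$ is a random letter. Then
\begin{equation*}
  Q(X_1 + \dots + X_r + Y_1 + \dots + Y_M) \leq \gamma_r^{k-1} q.
\end{equation*}
\end{proposition}

The point is that the gain $\gamma_r^{k-1}$ multiplies $q$, however small $q$ already is. Inequalities of this type for densities on $\R^d$ are due to Bobkov and Chistyakov \cite{BC}. On a lattice there is no gain in general, as the $X_j$ might be constant. The random letters supply just enough smoothing for us to pass from the lattice to $\R^{k-1}$.

\begin{lemma}\label{lem:fourier}
Let $r$ and $M$ be as above. Let $\mu$ be the distribution of a random vector $X$ with $Q(X) \leq q$, and let $\lambda$ be the distribution of a random letter. Then $\int_{\T^A} \abs{\hat\mu}^r \abs{\hat\lambda}^M \leq \gamma_r^{k-1} q$.
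\end{lemma}
\begin{proof}
Suppose that the letter is chosen from $L$. For $x \in L$, set $s_x(\theta) = \sum_{y \in L} \sin^2 \pi(\theta_y - \theta_x)$. Then
\begin{equation*}
  \abs{\hat\lambda(\theta)}^2 = \frac{1}{k^2} \sum_{x,y \in L} \cos 2\pi(\theta_y - \theta_x) = 1 - \frac{2}{k^2} \sum_{x \in L} s_x(\theta).
\end{equation*}
The inequality $1 - z \leq e^{-z}$ and the convexity of the exponential function give
\begin{equation*}
  \abs{\hat\lambda}^M \leq \exp\Bigl(-\frac1k \sum_{x \in L} \frac{r s_x}{2}\Bigr) \leq \frac1k \sum_{x \in L} e^{-r s_x/2}.
\end{equation*}
It thus suffices to fix $x \in L$ and prove that $\int \abs{\hat\mu}^r e^{-r s_x/2} \leq \gamma_r^d q$, where $d = k-1$.

Replace the coordinates $\theta_y$, $y \in L \setminus \{x\}$, by $t_y = \theta_y - \theta_x$, and let $\tau$ be the vector of the remaining coordinates. This change of variables is unimodular. It preserves the measure, and
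\begin{equation*}
  \hat\mu = \sum_{\nu \in \Z^d} \hat h_\nu(\tau) e^{-2\pi i \nu \cdot t},
\end{equation*}
where the values of the functions $h_\nu$, taken together, are a rearrangement of the values of $\mu$.

Next we observe that
\begin{equation}\label{eq:sinc}
  e^{-\frac12 \sin^2 \pi t} \leq \frac{\sin \pi t}{\pi t} \quad \text{for $\abs{t} \leq \tfrac12$.}
\end{equation}
Indeed, let $z = \abs{\sin \pi t}$. The power series of $\arcsin$ has nonnegative coefficients, and $\frac{\pi}{2} - \frac76 < \frac13 + \frac18$, so
\begin{equation*}
  \frac{\arcsin z}{z} \leq 1 + \frac{z^2}{6} + \Bigl(\frac{\pi}{2} - \frac76\Bigr) z^4 \leq 1 + \frac{z^2}{2} + \frac{z^4}{8} \leq e^{z^2/2}.
\end{equation*}

Fix $\tau$, and let $G$ be the function on $\R^d$ that equals $\hat h_\nu(\tau)$ on the cube $\nu + [-\frac12, \frac12)^d$. Then $\hat G(t) = \hat\mu \prod_y \sin(\pi t_y)/(\pi t_y)$. With $p = r/(r-1)$, we obtain from \eqref{eq:sinc} and the second inequality of Theorem~\ref{thm:HY} that
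\begin{equation*}
  \int_{[-\frac12, \frac12)^d} \abs{\hat\mu}^r e^{-r s_x/2}\,dt \leq \int_{\R^d} \abs{\hat G}^r \leq \gamma_r^d \Bigl(\sum_\nu \abs{\hat h_\nu(\tau)}^p\Bigr)^{r-1}.
\end{equation*}
Now integrate over $\tau$. By the triangle inequality in $L^{r-1}$ and the first inequality of Theorem~\ref{thm:HY},
\begin{equation*}
  \int \Bigl(\sum_\nu \abs{\hat h_\nu}^p\Bigr)^{r-1}
  \leq \Bigl(\sum_\nu \Bigl(\int \abs{\hat h_\nu}^r\Bigr)^{1/(r-1)}\Bigr)^{r-1}
  \leq \Bigl(\sum_v \mu(v)^p\Bigr)^{r-1} \leq q^{(p-1)(r-1)} = q.
\end{equation*}
The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:spread}]
Let $\mu_j$ and $\lambda_i$ be the distributions of $X_j$ and $Y_i$. By Fourier inversion, the sum takes any given value with probability at most
\begin{equation*}
  \int_{\T^A} \prod_j \abs{\hat\mu_j} \prod_i \abs{\hat\lambda_i}
  = \int_{\T^A} \prod_{i,j} \bigl(\abs{\hat\mu_j}^r \abs{\hat\lambda_i}^M\bigr)^{1/(rM)}.
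\end{equation*}
Apply Hölder's inequality to the $rM$ factors, and then Lemma~\ref{lem:fourier} to each of them.
\end{proof}

\section{Avoiding Abelian Powers from Lists}\label{sec:lists}
In this section, we prove Theorem~\ref{thm:lists}. We first define the bounds that are carried through the induction.

\subsection{Choice of Parameters}
In Table~\ref{tbl:parameters}, take the row with the largest first entry not exceeding $k$. By \eqref{eq:range}, its second entry is at most $N$. Read the parameters $r$, $n_0$, and $K$ from this row, and notice that $n_0 \leq k$. Set $M = rk/2$ and $n_{j+1} = r n_j + M$ for $j \geq 0$. Define
\begin{gather*}
  E = \max\bigl\{n_0!\,(K/k)^{n_0},\ K^{n_1} k!/k^k\bigr\}, \qquad \eta = \gamma_r^{k-1} K^{M+r-1}, \\
  \delta_\ell =
  \begin{cases}
    \ell!\,(K/k)^\ell & \text{if $0 \leq \ell < n_0$,} \\
    E\eta^j & \text{if $n_j \leq \ell < n_{j+1}$,}
  \end{cases}
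  \qquad
  S(s) = \sum_{\ell \geq 1} (N\ell - 1)\,\delta_\ell^s.
\end{gather*}

\begin{table}[ht]
\centering
$\begin{array}{rr|rrl|llll}
k & N & r & n_0 & K & E \leq & \eta \leq & S(N-1) \leq & (K-1)/K^3 \geq \\ \hline
30 & 2 & 6 & 12 & 1.06 & 1.7 \cdot 10^{-8} & 0.00073 & 0.046 & 0.050 \\
16 & 3 & 6 & 6 & 1.01 & 4.6 \cdot 10^{-5} & 0.0024 & 0.0084 & 0.0097 \\
11 & 4 & 6 & 6 & 1.01 & 4.4 \cdot 10^{-4} & 0.018 & 0.0024 & 0.0097 \\
9 & 5 & 6 & 6 & 1.01 & 0.0018 & 0.041 & 0.0007 & 0.0097 \\
7 & 6 & 6 & 6 & 1.01 & 0.011 & 0.093 & 0.0004 & 0.0097 \\
6 & 7 & 6 & 6 & 1.01 & 0.027 & 0.14 & 0.0002 & 0.0097 \\
5 & 9 & 24 & 5 & 1.0001 & 0.040 & 0.013 & 3 \cdot 10^{-5} & 9.9 \cdot 10^{-5} \\
4 & 11 & 24 & 4 & 1.0001 & 0.096 & 0.038 & 2 \cdot 10^{-5} & 9.9 \cdot 10^{-5} \\
3 & 16 & 24 & 3 & 1.0001 & 0.225 & 0.112 & 3 \cdot 10^{-5} & 9.9 \cdot 10^{-5} \\
2 & 30 & 24 & 1 & 1.0001 & 0.503 & 0.335 & 9 \cdot 10^{-5} & 9.9 \cdot 10^{-5}
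\end{array}$
\caption{Parameters for the minimal pairs satisfying \eqref{eq:range}. The bounds on $S(N-1)$ come from \eqref{eq:S}.}
\label{tbl:parameters}
\end{table}

\begin{lemma}\label{lem:parameters}
We have $\eta < 1$, and the following hold.
\begin{enumerate}
\item[(i)] $K^2 S(N-1) \leq 1 - 1/K$.
\item[(ii)] $\delta_\ell^{N-1} = O(\ell^{-4})$. If $k \geq 4$, then $\delta_\ell = O(\ell^{-\beta})$ for some $\beta > 1$.
\item[(iii)] If $k \leq 3$, then $S(N-6) \leq 0.04$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $n_{j+1} \leq r^j (n_1 + M/(r-1)) \leq r^{j+1} n_1/(r-1)$. Hence, if $r^2 \eta^s < 1$, then
\begin{equation}\label{eq:S}
  S(s) \leq \sum_{1 \leq \ell < n_0} (N\ell - 1)\,\delta_\ell^s + \frac{N}{2} \Bigl(\frac{r n_1}{r-1}\Bigr)^2 \frac{E^s}{1 - r^2 \eta^s}.
\end{equation}
Moreover, $\delta_\ell = O(\ell^{-\beta})$ with $\beta = \log_r(1/\eta)$, provided that $\eta < 1$.

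Suppose first that $(k, N)$ is one of the ten pairs in the table. Then (i) follows by comparing the last two columns. In every row $\eta^{N-1} \leq r^{-4}$, and $\eta < 1/r$ if $k \geq 4$, which gives (ii). For the last two rows, \eqref{eq:S} bounds $S(N-6)$ by $0.035$ and $0.003$, which gives (iii).

It remains to increase $k$ and $N$ while keeping $r$, $n_0$, and $K$ fixed. We need to increase $k$ only in rows with $r = 6$ and $k \geq n_0 \geq 6$. Replacing $k$ by $k+1$ multiplies $\eta$ by $\gamma_6 K^3 < 1$, and it multiplies $k^2 K^{n_1} k!/k^k$ by $K^3 (1 + 1/k)^{2-k} < 1$. Thus $\eta$, $k^2 E$, $n_1/k$, and the $\delta_\ell$ with $1 \leq \ell < n_0$ all decrease, and so does the right side of \eqref{eq:S}.

Replacing $N$ by $N+1$ multiplies the $\ell$th term of $S(N-1)$ or $S(N-6)$ by at most $\delta_\ell N/(N-1)$. This factor is at most $1$. Indeed, the sequence $\ell!\,(K/k)^\ell$ is log-convex, so $\delta_\ell \leq \max\{K/k, E\}$ for $\ell \geq 1$. This maximum is at most $1/2$ when $k \geq 3$, and at most $0.503$ when $k = 2$ and $N \geq 30$.
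\end{proof}

\subsection{The Induction}
Fix lists $L_0, L_1, \ldots$ of size $k$. For a finite interval $I$ of positions, let $F(I)$ be the set of free words $(a_i)_{i \in I}$ with $a_i \in L_i$. Let $f(I) = \abs{F(I)}$, and let $g(I)$ be the largest number of words in $F(I)$ having a common Parikh vector.

\begin{proposition}\label{prp:main}
Let $I$ be a nonempty finite interval.
\begin{enumerate}
\item[(i)] If $I$ is partitioned into $t$ nonempty intervals $I_1, \ldots, I_t$, then $f(I_1) \dotsm f(I_t) \leq K^{t-1} f(I)$.
\item[(ii)] We have $g(I) \leq \delta_{\abs{I}} f(I)/K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume that both claims hold for all shorter intervals.

For (i), it then suffices to treat $t = 2$. Say $I_1$ precedes $I_2$. Let $u \in F(I_1)$ and $v \in F(I_2)$. If $uv$ is not free, then it contains an abelian $N$-power that meets both $I_1$ and $I_2$. For a given period $\ell$, this power has at most $N\ell - 1$ possible locations. We fix the period and the location and count the corresponding pairs $(u, v)$.

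Call the block containing the last position of $I_1$ \emph{central}. Each of the other $N-1$ blocks lies in $I_1$ or in $I_2$. Removing them leaves at most two intervals in each of $I_1$ and $I_2$. We first choose free words on these remaining intervals. This determines the central block, and hence the Parikh vector of every block. So there are at most $g(J) \leq \delta_\ell f(J)/K$ choices for each noncentral block $J$. Altogether, $I_1$ and $I_2$ have been divided into at most $N+3$ intervals. Applying (i) to $I_1$ and to $I_2$, we see that the number of pairs is at most
\begin{equation*}
  (\delta_\ell/K)^{N-1} K^{N+1} f(I_1) f(I_2) = K^2 \delta_\ell^{N-1} f(I_1) f(I_2).
\end{equation*}
Summing over periods and locations and using Lemma~\ref{lem:parameters}(i), we get
\begin{equation*}
  f(I) \geq \bigl(1 - K^2 S(N-1)\bigr) f(I_1) f(I_2) \geq f(I_1) f(I_2)/K.
\end{equation*}
This proves (i). A partition into single positions now shows that $F(J)$ is nonempty for every subinterval $J$ of $I$.

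We turn to (ii). Partition $I$ into intervals $I_1, \ldots, I_t$, choose words in $F(I_1), \ldots, F(I_t)$ uniformly and independently, and let $Z$ be the sum of their Parikh vectors. Every word of $F(I)$ is a concatenation of such words, so (i) gives
\begin{equation}\label{eq:domination}
  g(I) \leq Q(Z) f(I_1) \dotsm f(I_t) \leq K^{t-1} Q(Z) f(I).
\end{equation}

Let $\ell = \abs{I}$, and suppose first that $\ell < n_1$. Use the partition into single positions, and set $i = \min\{\ell, k\}$. Once the other letters are fixed, at most $i!$ choices of the first $i$ letters give a prescribed Parikh vector. Thus $Q(Z) \leq i!/k^i$, and it suffices to check that $K^\ell i!/k^i \leq \delta_\ell$. This is an equality for $\ell < n_0$. It follows from the definition of $E$ for $\ell = n_0$ and for $\ell \geq k$, and then by log-convexity for $n_0 < \ell < k$.

Suppose then that $n_j \leq \ell < n_{j+1}$ with $j \geq 1$. Since $\ell \geq r n_{j-1} + M$, we can partition $I$ into $M$ single positions and $r$ intervals of length at least $n_{j-1}$. By the induction hypothesis, the Parikh vector $X$ of each of these $r$ pieces satisfies $Q(X) \leq E\eta^{j-1}/K$. Proposition~\ref{prp:spread} and \eqref{eq:domination} yield
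\begin{equation*}
  g(I) \leq K^{M+r-1} \gamma_r^{k-1} E \eta^{j-1} f(I)/K = \delta_\ell f(I)/K. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
Partition $I = \{0, \ldots, n-1\}$ into single positions. Proposition~\ref{prp:main}(i) gives $f(I) \geq (k/K)^n \geq (k/1.06)^n$. An infinite word exists by K\H{o}nig's lemma.
\end{proof}

Given $n$ lists of size $k+1$, we can choose a letter $\#$ from the last list, delete it from the other lists, and apply Theorem~\ref{thm:lists} to them. By Lemma~\ref{lem:new_letter}, the resulting word avoids abelian $N$-powers cyclically. This proves the claim on cycles made in the introduction.

\section{Counting Abelian $N$-free Words}\label{sec:count}
From now on, every list equals $\{0, \ldots, k-1\}$. We write $f(n)$ and $g(n)$ for the values on an interval of length $n$, with $f(0) = g(0) = 1$. The sequence $f(n)$ is submultiplicative, and $f(n)/K$ is supermultiplicative by Proposition~\ref{prp:main}(i). By Fekete's lemma and Proposition~\ref{prp:main}(ii), the number $\alpha = \lim f(n)^{1/n}$ satisfies
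\begin{equation}\label{eq:basic}
  \alpha^n \leq f(n) \leq K\alpha^n \quad\text{and}\quad g(n) \leq \delta_n \alpha^n \quad \text{for all $n \geq 0$.}
\end{equation}
In particular, $\alpha \geq k/K > 1$.

To prove Theorem~\ref{thm:count}, we show that long abelian powers can be ignored and that the transfer matrix for the short ones has a spectral gap.

Call an abelian $N$-power \emph{simple} if its blocks are free, and let $p(t)$ be the number of simple powers of length $t$. Then $p(N\ell) \leq f(\ell) g(\ell)^{N-1} \leq K \delta_\ell^{N-1} \alpha^{N\ell}$. By Lemma~\ref{lem:parameters}(ii), there is a constant $C_0 > 0$ such that
\begin{equation}\label{eq:tail}
  \sum_{t > R} p(t) \alpha^{-t} \leq C_0 R^{-3} \quad \text{for all $R \geq 1$.}
\end{equation}
A word is \emph{$R$-admissible} if it contains no abelian $N$-power of length at most $R$. Let $f_R(n)$ be the number of $R$-admissible words of length $n$.

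\begin{lemma}\label{lem:truncation}
If $n \leq R^3/(2KC_0)$, then $f_R(n) \leq 2K\alpha^n$ and $0 \leq f_R(n) - f(n) \leq 2K^2 C_0 n R^{-3} \alpha^n$.
\end{lemma}
\begin{proof}
Consider an $R$-admissible word that is not free. Take its shortest prefix that is not free, and the shortest abelian $N$-power in this prefix. We obtain a factorization $xyz$ in which $x$ is free, $y$ is a simple power longer than $R$, and $z$ is $R$-admissible. By induction on $n$,
\begin{equation*}
  f_R(n) - f(n) \leq \sum_{R < t \leq n} \sum_{i=0}^{n-t} f(i)\, p(t)\, f_R(n-t-i) \leq 2K^2 C_0 n R^{-3} \alpha^n \leq K\alpha^n.
\end{equation*}
Together with \eqref{eq:basic}, this gives both claims.
\end{proof}

Consider the directed graph whose vertices are the free words of length $R$, with an edge from $az$ to $zb$ whenever $a$ and $b$ are letters and both words are vertices. Let $B$ be its adjacency matrix and $\rho$ the spectral radius of $B$. For $n \geq R$, the walks of length $n - R$ correspond to the $R$-admissible words of length $n$. Hence $\rho = \lim f_R(n)^{1/n} = \inf f_R(n)^{1/n}$. Taking $n = \lfloor R^3/(2KC_0) \rfloor$ in Lemma~\ref{lem:truncation}, we find that
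\begin{equation}\label{eq:rho}
  \alpha \leq \rho \leq (1 + O(R^{-3}))\,\alpha.
\end{equation}

\begin{lemma}\label{lem:gap}
If $R$ is large enough and $n \geq 2R$, then
\begin{equation*}
  \Bigl\lvert \frac{\operatorname{tr} B^n}{\rho^n} - 1 \Bigr\rvert \leq 2^{-n/R}
  \quad\text{and}\quad
  \frac{f_R(n+1)}{\rho^{n+1}} - \frac{f_R(n)}{\rho^n} = O(2^{-n/R}).
\end{equation*}
\end{lemma}
\begin{proof}
Let $P = B/\rho$. The entry of $B^R$ at $(u, v)$ is $1$ if $uv$ is $R$-admissible and $0$ otherwise. By Lemma~\ref{lem:truncation}, the Frobenius norm of $P^R$ therefore satisfies
\begin{equation*}
  \norm{P^R}_F^2 = f_R(2R)\rho^{-2R} \leq K + O(R^{-2}) \leq 5/4.
\end{equation*}
The matrix $P$ is nonnegative, so its spectral radius $1$ is an eigenvalue. By Schur's theorem, $P$ has the form $\bigl(\begin{smallmatrix} 1 & * \\ 0 & U \end{smallmatrix}\bigr)$ with $U$ upper triangular in some orthonormal basis over $\mathbb{C}$. It follows that $\norm{U^R}_F \leq 1/2$. In particular, the eigenvalues $\zeta$ of $U$ satisfy $\sum \abs{\zeta}^{2R} \leq 1/4$. Thus $\sum \abs{\zeta}^n \leq 2^{-n/R}$, which proves the first claim.

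In the same basis, the first column of $P - \mathrm{Id}$ is zero, so
$(P - \mathrm{Id}) P^{jR} = (P - \mathrm{Id}) \bigl(\begin{smallmatrix} 0 & 0 \\ 0 & U^{jR} \end{smallmatrix}\bigr)$.
All row and column sums of $P$ are at most $k$, so this matrix has operator norm at most $(k+1) 2^{-j}$. Write $n - R = jR + i$ with $0 \leq i < R$, and let $\mathbf{1}$ be the all-ones vector in the original basis. We have $\norm{\mathbf{1}}^2 = f(R) \leq K\rho^R$, and the entries of $P^i \mathbf{1}$ lie between $0$ and $f(i)\rho^{-i} \leq K$. The difference in the second claim equals
\begin{equation*}
  \rho^{-R} \langle \mathbf{1}, (P - \mathrm{Id}) P^{jR} P^i \mathbf{1} \rangle,
\end{equation*}
so its absolute value is at most $K^2 (k+1) 2^{-j} = O(2^{-n/R})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The two-sided bound is contained in \eqref{eq:basic}. Let $n$ be large and $R = \lfloor n^{2/3} \rfloor$, so that $nR^{-3} = O(1/n)$. For $n \leq n' \leq 2n$, Lemma~\ref{lem:truncation} and \eqref{eq:rho} give
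\begin{equation*}
  f(n')\alpha^{-n'} = f_R(n')\rho^{-n'} + O(1/n).
\end{equation*}
By Lemma~\ref{lem:gap}, the first term on the right varies by $O(n 2^{-n^{1/3}})$ over this range of $n'$. Hence $f(n')\alpha^{-n'} - f(n)\alpha^{-n} = O(1/n)$. Summing over the ranges $[2^i n, 2^{i+1} n]$, we see that $f(n)\alpha^{-n}$ converges to a limit $C$ with error $O(1/n)$.

The trace of $B^n$ counts the words $w$ of length $n$ such that $w^\omega$ is $R$-admissible. By Lemma~\ref{lem:gap} and \eqref{eq:rho}, it equals $(1 + O(1/n))\alpha^n$. Since $R \leq n$, every word that avoids abelian $N$-powers circularly is counted. Any other counted word has a conjugate $yz$ such that $y$ is a simple power longer than $R$ and $z$ is $R$-admissible. By \eqref{eq:tail} and Lemma~\ref{lem:truncation}, the number of these words is at most $n \sum_{R < t \leq n} p(t) f_R(n-t) = O(\alpha^n/n)$.
\end{proof}

\section{Counting Words That Avoid Abelian Powers Cyclically}\label{sec:cyclic}
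This section proves Theorem~\ref{thm:cyclic}. Suppose that a word $w$ of length $n$ avoids abelian $N$-powers circularly but not cyclically. By Lemma~\ref{lem:half}, the word $w^\omega$ contains an abelian $N$-power $u_0 \dotsm u_{N-1}$ whose period $\ell$ satisfies
\begin{equation}\label{eq:long}
  n/N < \ell \leq n/2.
\end{equation}
In particular, $N \geq 3$. For $k \geq 4$, we show that such words $w$ are rare. For $k \leq 3$, we prevent these long powers by a construction.

\subsection{At Least Four Letters}

\begin{proposition}\label{prp:four}
If $k \geq 4$, then $\fcirc(n) - \fcyc(n) = o(\alpha^n)$.
\end{proposition}
\begin{proof}
Let $w$ and $\ell$ be as above. All factors of $w^\omega$ of length at most $n$ are free. Recall that $\delta_\ell = O(\ell^{-\beta})$ with $\beta > 1$.

If $\ell \leq n/3$, then a conjugate of $w$ begins with $u_0 u_1 u_2$. By \eqref{eq:basic}, the number of words $w$ of this kind is at most
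\begin{equation*}
  n \sum_{n/N < \ell \leq n/3} f(\ell) g(\ell)^2 f(n - 3\ell) = O(n^{2-2\beta} \alpha^n).
\end{equation*}

If $\ell > n/3$, then $w$ has a conjugate $u_0 u_1 z$ with $\abs{z} = n - 2\ell < \ell$. We can write $u_2 = zx$ and $u_0 = xy$. Since $\psi(u_0) = \psi(u_2)$, we have $\psi(z) = \psi(y)$. Thus $u_0$ determines the Parikh vectors of both $u_1$ and $z$. As $\sum_j \delta_j$ converges, the number of words $w$ of this kind is at most
\begin{equation*}
  n \sum_{n/3 < \ell \leq n/2} f(\ell) g(\ell) g(n - 2\ell) \leq K n \alpha^n \sum_{n/3 < \ell \leq n/2} \delta_\ell \delta_{n-2\ell} = O(n^{1-\beta} \alpha^n). \qedhere
\end{equation*}
\end{proof}

\subsection{Two or Three Letters}
Let $k \leq 3$, so that $N \geq 16$ and $K = 1.0001$. Let $n$ be large and $m = \lceil n^{3/4} \rceil$. We consider words $uH$, where $u$ is a free word of length $n - m$ and $H$ is a factor of length $m$ of the word $\mathbf{s}$ of Lemma~\ref{lem:s}. The surplus of the letter $0$ in $H$ takes over the role of the new letter in Lemma~\ref{lem:new_letter}. The idea of excluding long periods through the letter frequencies of $\mathbf{s}$ comes from \cite[Section~4]{PW}.

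Set $\Delta(z) = \abs{z}_0 - \abs{z}/k$ and $b = \lceil n^{0.7} \rceil$. We call $u$ \emph{typical} if $\abs{\Delta(z)} \leq 4b$ for all factors $z$ of $u$.

\begin{lemma}\label{lem:typical}
The proportion of typical words among the free words of length $n - m$ tends to $1$.
\end{lemma}
\begin{proof}
By symmetry between the letters, $\Delta$ has mean $0$ on the free words of length $t$. Let $V(t)$ be its variance. Comparing with two independent free words by Proposition~\ref{prp:main}(i), we get $V(t + t') \leq K(V(t) + V(t'))$. Repeated halving gives $V(t) \leq t K^{\lceil \log_2 t \rceil} = O(t^{1.01})$.

Let $u$ be a uniformly random free word of length $n - m$. A given free word of length $t$ is a prefix of $u$ with probability at most $f(n-m-t)/f(n-m) \leq K/f(t)$. By Chebyshev's inequality, the probability that $\abs{\Delta} > b$ on some prefix of $u$ whose length is divisible by $b$ is $O((n/b)\, n^{1.01}/b^2) = o(1)$. If there is no such prefix, then $\abs{\Delta} \leq 2b$ on all prefixes, and $u$ is typical.
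\end{proof}

\begin{lemma}\label{lem:short}
Let $n$ be large, and fix $H$. The word $uH$ avoids abelian $N$-powers circularly for at least $0.9 f(n-m)$ choices of $u$.
\end{lemma}
\begin{proof}
Write $uH$ on a circle, and consider an abelian $N$-power of period $\ell \leq n/N$ on it. Both $u$ and $H$ are free, so the power crosses one of the two junctions between them. It thus has at most $2(N\ell - 1)$ possible locations.

At most two blocks cross a junction, and at most three blocks lie in $H$. Indeed, if some block lies in $H$, then $N\ell \leq Nm < \abs{u}$, so the blocks in $H$ are consecutive, and $H$ contains no abelian $4$-power. Hence at least $N - 5$ blocks lie in $u$, and they form at most two runs of adjacent blocks.

Fix such a location, and select $N - 5$ of the blocks in $u$ so that they still form at most two runs. Together with the gaps, they partition the positions of $u$ into at most $N - 2$ intervals. One selected block determines the Parikh vectors of the other $N - 6$. By Proposition~\ref{prp:main}, the number of possible words $u$ is at most
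\begin{equation*}
  K^{N-3} (\delta_\ell/K)^{N-6} f(n-m) = K^3 \delta_\ell^{N-6} f(n-m).
\end{equation*}
The sum over all periods and locations is at most $2K^3 S(N-6) f(n-m)$. This is less than $0.1 f(n-m)$ by Lemma~\ref{lem:parameters}(iii).
\end{proof}

\begin{lemma}\label{lem:long}
Let $n$ be large. Suppose that $u$ is typical, that $w = uH$ avoids abelian $N$-powers circularly, and that $\abs{w}_0$ is odd. Then $w$ avoids abelian $N$-powers cyclically.
\end{lemma}
\begin{proof}
Otherwise $w^\omega = uHuH\dotsm$ contains an abelian $N$-power $u_0 \dotsm u_{N-1}$ satisfying \eqref{eq:long}. Since $m < \ell < n - m$, each block meets at most one of the displayed copies of $H$, and each copy meets at most two blocks. Let $m_i$ be the number of positions of $u_i$ that lie in a copy of $H$.

By Lemma~\ref{lem:s} and the typicality of $u$, we have $\Delta(u_i) = \kappa m_i + o(m)$, where $\kappa = (\sqrt5 - 1)/2 - 1/k > 0$. Here and below, the error terms are uniform in $u$, $H$, and the power. The numbers $\Delta(u_i)$ are equal, so $m_i = m_0 + o(m)$ for all $i$. The power is longer than $w$, so $\sum_i m_i \geq m$. Therefore all $m_i$ are positive, that is, each block meets exactly one copy.

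No block contains a whole copy. If one did, then all $m_i$ would exceed $m/2$, and distinct blocks would meet distinct copies. Then $u_0 u_1 u_2$ would meet three copies, giving $3\ell > 2n - m$, contrary to $\ell \leq n/2$.

Consequently, the copy met by $u_1$ is split between $u_{i-1}$ and $u_i$ for some $i \in \{1, 2\}$. Then $m_{i-1} + m_i = m$, so each of $m_0, \ldots, m_{N-1}$ equals $m/2 + o(m)$. The block $u_{i+1}$ meets the next copy and ends inside it. Hence $2\ell = m_i + (n - m) + m_{i+1}$, and the nonnegative integer $j = n - 2\ell$ is $o(m)$.

If $j = 0$, then $u_0 u_1$ is conjugate to $w$, so $\abs{w}_0$ is even. Thus $j > 0$. For $t = 0, 1, 2, 3$, let $z_t$ be the factor of length $j$ immediately preceding $u_{i+2t}$. Each word $z_t u_{i+2t} u_{i+2t+1}$ is conjugate to $w$, so the four words $z_t$ are abelian equivalent. Since $2\ell \equiv -j \pmod n$, the factor of length $4j$ immediately preceding $u_i$ is $z_3 z_2 z_1 z_0$. As $4j < m_{i-1}$, this abelian $4$-power lies in $H$. This contradicts Lemma~\ref{lem:s}.
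\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
For $k \geq 4$, combine Theorem~\ref{thm:count} and Proposition~\ref{prp:four}.

Let $k \leq 3$. The word $\mathbf{s}$ does not have period $m$, so it has factors $H$ and $H'$ of length $m$ with $\abs{H}_0 = \abs{H'}_0 + 1$. Let $n$ be large. By Lemmas \ref{lem:typical} and \ref{lem:short}, at least half of the free words $u$ of length $n - m$ are typical and such that both $uH$ and $uH'$ avoid abelian $N$-powers circularly. For each such $u$, one of these two words contains the letter $0$ an odd number of times, and Lemma~\ref{lem:long} applies to it. Hence
\begin{equation*}
  \tfrac12 \alpha^{n-m} \leq \tfrac12 f(n-m) \leq \fcyc(n) \leq f(n) \leq K\alpha^n. \qedhere
\end{equation*}
\end{proof}

\section{Discussion on Future Research}\label{sec:discussion}
The constant in \eqref{eq:range} was chosen to keep the computations short. The least list size that suffices for abelian squares lies between $4$ and $30$. For ordinary squares, lists are no harder than a fixed alphabet \cite{Ros26}, which suggests the following question.

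\begin{question}
Can abelian squares be avoided from arbitrary lists of size $4$?
\end{question}

Our method has a natural limit. A random word of length $N\ell$ is an abelian $N$-power with probability of order $\ell^{-(k-1)(N-1)/2}$. One can therefore expect a sum like $S(N-1)$ to converge only if $(k-1)(N-1) \geq 5$. The pairs $(2,4)$, $(3,3)$, and $(4,2)$ that appear in the questions of \cite{PW} lie below this limit, so they seem to need a different idea.

\begin{question}
Is $f(n)$ asymptotic to $C\alpha^n$, and $\fcirc(n)$ to $\alpha^n$, whenever $(k-1)(N-1) \geq 5$?
\end{question}

Finally, cyclic avoidance does behave differently over two letters. Suppose that both letters occur an even number of times in a binary word $w$. Sliding a window of length $\abs{w}/2$ around $w$ shows that $w$ is conjugate to an abelian square, so $w$ does not avoid abelian $N$-powers cyclically. For even $n$, the last letter of a word counted by $\fcyc(n)$ is thus determined by the others, and $\fcyc(n) \leq f(n-1) < 0.51\,\alpha^n$. A comparison with random walks suggests, but does not prove, positive answers to the following.

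\begin{question}
Under \eqref{eq:range}, is $\fcyc(n)$ of order $\alpha^n/\sqrt{n}$ for $k = 2$ and asymptotic to $\alpha^n$ for $k = 3$?
\end{question}

\end{document}
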